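\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the number of cliques of a given order\\ in graphs with a forbidden subdivision or minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $k$-cliques force a graph on $n$ vertices to contain $K_t$ as a subdivision, or as a minor? For fixed $k$, an asymptotic answer was known in only one case, Thomason's theorem on edges and minors. We prove that, for every fixed and sufficiently large $k$, a graph with no $K_t$-subdivision has at most
\[ \frac{1+o(1)}{k!}\Big(\frac{k}{k+2}\Big)^{\binom k2}\Big(\frac{t^2}{k+2}\Big)^{k-1}n \]
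cliques of order $k$, and that this is best possible. The corresponding constant for edges is a longstanding open problem. We also extend Thomason's theorem to $k$-cliques, with the sharp constant, for every fixed $k\ge 3$. Both bounds are attained by disjoint unions of random graphs, whose density depends on $k$.
\end{abstract}

\section{Introduction}

An extremal problem about the number of edges has a counterpart for cliques of each order. When $K_t$ is forbidden as a subgraph, Tur\'an \cite{Tu} solved the problem for edges and Zykov \cite{Zy} solved it for all cliques. We study what happens when $K_t$ is forbidden as a minor or as a subdivision.

For minors, Kostochka \cite{Ko} and Thomason \cite{Th1} found the order of magnitude of the maximum number of edges. Thomason \cite{Th2} then showed that it is $(0.319\ldots+o(1))t\sqrt{\ln t}$ per vertex. Fox and Wei \cite{FW1} proved that the maximum total number of cliques is $3^{2t/3+o(t)}$ per vertex. Wood \cite{Wo} and Fox and Wei \cite{FW1} asked for the maximum number of cliques of a given order $k$, and Shi and Wei \cite{SW} determined it up to $o(1)$ in the exponent when $t-k\gg\log t$. For fixed $k$, degeneracy and random graphs show that the answer is $\Theta((t\sqrt{\ln t})^{k-1})$ per vertex. Our first theorem gives the constant.

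\begin{thm}\label{minor}
Fix $k\ge3$. Every graph on $n$ vertices with no $K_t$-minor has at most $(\alpha_k+o(1))(t\sqrt{\ln t})^{k-1}n$ cliques of order $k$, where
\[ \alpha_k=\frac1{k!}\max_{0<p<1}\left(\frac{p^k}{\ln\frac1{1-p}}\right)^{(k-1)/2}. \]
The constant $\alpha_k$ is best possible.
\end{thm}

Here $o(1)$ tends to zero as $t\to\infty$, uniformly in $n$. At $k=2$ the formula gives Thomason's constant, and for triangles it gives $\alpha_3\approx0.054$. For sharpness, fix $p$. Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} showed that $G(N,p)$ typically has no $K_t$-minor for some $N=(1-o(1))t\sqrt{\ln t/\ln\frac1{1-p}}$. Disjoint copies of this graph have $(1+o(1))p^{\binom k2}N^{k-1}/k!$ cliques of order $k$ per vertex.

Much less is known for subdivisions. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that average degree $O(t^2)$ forces a $K_t$-subdivision. The constant is at least $9/64$ by an example of \L uczak and at most $10/23$ by a theorem of K\"uhn and Osthus \cite{KO}, and its value is still open (see \cite{Mo}). Lee and Oum \cite{LO} bounded the total number of cliques by $2^{O(t)}n$, and Fox and Wei \cite{FW2} improved this to $2^{1.817t+o(t)}n$. To our knowledge, the maximum number of $k$-cliques had not been found asymptotically for any fixed $k\ge2$. Our main theorem does this for all but finitely many $k$.

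\begin{thm}\label{subdiv}
There is an absolute constant $k_0$ such that the following holds for each fixed $k\ge k_0$. Every graph on $n$ vertices with no $K_t$-subdivision has at most $(c_k+o(1))t^{2k-2}n$ cliques of order $k$, where
\[ c_k=\frac{1}{k!\,(k+2)^{k-1}}\Big(\frac{k}{k+2}\Big)^{\binom k2}. \]
The constant $c_k$ is best possible.
\end{thm}

For sharpness, take $p=k/(k+2)$ and $N=(1-\eps)t^2/(k+2)$. By Chernoff's inequality and a union bound, with high probability every $t$-set in $G(N,p)$ contains more than $N$ nonadjacent pairs. In a subdivision, each nonadjacent pair of branch vertices needs a vertex of its own. So this graph has no $K_t$-subdivision, and we again take disjoint copies. The upper bound given by degeneracy exceeds $c_k$ by a factor $k^{(1+o(1))k}$.

Both proofs begin by replacing the graph with a weighted graph that has almost the same number of $k$-cliques. For minors, a single inequality then holds in each component, and this suffices. For subdivisions there is a further difficulty: dense parts of the graph may overlap, and sharing vertices raises the number of cliques per vertex. We show that a shared vertex can be used to route paths outside its part, and that for large $k$ this costs more cliques than the sharing gains. The cliques are counted by a weighted form of the peeling process, which goes back to Kleitman and Winston \cite{KW} and was used in \cite{LO,FW1,FW2}.

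\medskip
\noindent{\bf Organization:} Section \ref{sec:red} contains the reduction to weighted graphs. Theorem \ref{minor} is proved in Section \ref{sec:minor} and Theorem \ref{subdiv} in Section \ref{sec:sub}. The last section discusses the cases that remain open. Rounding is ignored where it makes no difference.

\section{Reducing to weighted graphs}\label{sec:red}

In this section $G$ has $n$ vertices, and either $G$ has no $K_t$-minor and $D=t\sqrt{\ln t}$, or $G$ has no $K_t$-subdivision and $D=t^2/2$. We always take $t$ large in terms of all the constants. The use of bounded minors and of mates is borrowed from Norin, Postle and Song \cite{NPS}. Dense spots, and their regularization, come from Hladk\'y et al.\ \cite{HK}. Related reductions to the dense case, for edges, appear in \cite{KS,KO,IKKL}.

\subsection{Bounded minors and vertices of large degree}

A minor is \emph{$L$-bounded} if each of its branch sets has at most $L$ vertices. The first lemma adapts the linkage argument of Bollob\'as and Thomason \cite{BT2}.

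\begin{lem}\label{bounded}
Every $t$-bounded minor of $G$ has at most $40D$ edges per vertex.
\end{lem}
\begin{proof}
For minors this follows from Thomason's theorem. For subdivisions, suppose a $t$-bounded minor has average degree more than $40t^2$. Average degree $4r$ forces an $r$-connected subgraph \cite{Ma}, so the minor has a $10t^2$-connected subgraph $H$.

We choose $t$ disjoint stars in $H$, each with $t-1$ leaves. At each step an unused node has at least $9t^2$ unused neighbors. So some vertex of $G$ in its branch set is adjacent to $t-1$ unused branch sets. Take this vertex as a branch vertex and these nodes as leaves. Every $10r$-connected graph is $r$-linked \cite{TW}, so $H$ is still $\binom t2$-linked after the $t$ centers are deleted. Linking the leaves in pairs gives a $K_t$-subdivision in $G$.
\end{proof}

In particular, we can order $V(G)$ so that each vertex has at most $80D$ later neighbors.

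\begin{lem}\label{unbalanced}
For every $\delta>0$ there is $K_1$ such that, if $|N|\le80D$, then at most $K_1D$ vertices outside $N$ have at least $\delta D$ neighbors in $N$.
\end{lem}
\begin{proof}
Suppose the set $A$ of these vertices has $|A|>K_1D$. Norin and Postle \cite{NP} proved that a bipartite graph with parts $A,N$ and no $K_t$-minor has at most $Ct\sqrt{\ln t}\sqrt{|A||N|}+t(|A|+|N|)$ edges, with $C$ absolute. For large $K_1$ this settles the minor case.

For subdivisions, let $c(u,v)$ be the number of common neighbors in $A$ of $u,v\in N$. Then
\[ \sum_{a\in A}\ \sum_{\{u,v\}\subseteq N(a)\cap N}\frac1{c(u,v)}\le\binom{|N|}2 . \]
If $K_1$ is large, then for some $a$ the average of $1/c(u,v)$ over the pairs in $N(a)\cap N$ is at most $1/D$. So some $t$-set $T\subseteq N$ has $\sum_{\{u,v\}\subseteq T}1/c(u,v)\le1$. Among any $r$ pairs in $T$, one therefore has at least $r$ common neighbors in $A$. By Hall's theorem the pairs can be given distinct common neighbors, which gives a $K_t$-subdivision.
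\end{proof}

\begin{lem}\label{hubs}
Let $\eps>0$ and let $K$ be sufficiently large. At most $\eps Dn$ edges meet the set $H$ of vertices of degree more than $KD$.
\end{lem}
\begin{proof}
We have $|H|\le80n/K$. Direct each edge towards its later end. At most $80D|H|\le\eps Dn/2$ edges start in $H$, so suppose that more than $\eps Dn/2$ edges go from $V(G)\setminus H$ to $H$. Put $K'=\eps K/320$. Deleting vertices of small degree from the graph formed by these edges leaves a nonempty bipartite graph $\Gamma$, with parts $A$ and $B\subseteq H$. Its degrees lie between $\eps D/4$ and $80D$ on $A$, and are at least $K'D$ on $B$.

Let $\ell=2000/\eps$ and $\delta=\eps/(8\ell)$. Call two vertices of $A$, possibly equal, \emph{mates} if they have at least $\delta D$ common neighbors in $\Gamma$. By Lemma \ref{unbalanced}, a vertex has at most $K_1D$ mates. Let each $b\in B$ pick $\ell$ neighbors in $\Gamma$ independently at random. Call $b$ good if no two of its picks are mates and none is picked by another vertex. This fails with probability at most $\ell^2(K_1+80)/K'\le1/2$, so we may assume that half of $B$ is good.

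Contract each good $b$ with its picks and delete the rest of $A$. A good vertex now has at least $\ell\eps D/4-\ell^2\delta D/2-1\ge\ell\eps D/8$ neighbors. The minor has at least $\ell\eps D/32>40D$ edges per vertex, contrary to Lemma \ref{bounded}.
\end{proof}

\subsection{Dense spots}

Given $K$ and $\gamma$, a \emph{spot} is a subgraph with at most $KD$ vertices and minimum degree at least $\gamma D$. The next lemma shows that small overlaps between spots are negligible.

\begin{lem}\label{spots}
For all $K,\gamma,\eps>0$ there is $\delta>0$ with the following property. Suppose $G$ has maximum degree at most $KD$, and fix a family of edge-disjoint spots. Then at most $\eps n$ vertices lie in two spots that share at most $\delta D$ vertices.
\end{lem}
\begin{proof}
Each vertex is in at most $M=K/\gamma$ spots. Suppose the lemma fails, and for each offending vertex $w$ fix two such spots $\alpha(w),\beta(w)$. A random partition $V(G)=R_1\cup R_2\cup R_3$ gives a set $W\subseteq R_2$ of at least $\eps n/4$ offending vertices, each with at least $\gamma D/4$ neighbors in $R_1$ within $\alpha(w)$ and at least $\gamma D/4$ neighbors in $R_3$ within $\beta(w)$. Call $\beta(w)$ the \emph{color} of $w\in W$. Each color is used at most $KD$ times.

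We first create many monochromatic edges. At least $\eps\gamma Dn/16$ edges $wu$ have $w\in W$ and $u\in R_3$ and lie in $\beta(w)$. Put $\gamma_1=\eps\gamma/(32M)$, and discard such an edge if $u$ has fewer than $\gamma_1D$ neighbors of color $\beta(w)$ in that spot. At most $M\gamma_1Dn$ edges are discarded, so the rest contain a matching of size $\eps\gamma n/(64K)$. Contract this matching into $W$. Each matched $w$ becomes adjacent to at least $\gamma_1D-1$ vertices of its color. So $W$ now spans at least $\gamma_2Dn$ monochromatic edges, where $\gamma_2>0$ depends only on $K,\gamma,\eps$.

Choose $L$ large and $\gamma_3$ small in terms of the constants so far, and put $\delta_1=\gamma_2/(2L)$. Take a maximal family of disjoint stars, each with center in $R_1$ and $L$ leaves of distinct colors in $W$, such that no pair of colors occurs together in more than $\delta_1D$ stars. A color reaches this limit with at most $2LK/\delta_1$ other colors.

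Consider an unused $c\in R_1$ and a spot $\alpha$. We claim that, within $\alpha$, fewer than $\gamma_3D$ unused neighbors $w\in W$ of $c$ have $\alpha(w)=\alpha$. Each color occurs on at most $\delta D$ of these vertices. So if we choose leaves one at a time, at most $L(1+2LK/\delta_1)\delta D$ of them are ever ruled out. This is less than $\gamma_3D$ for small $\delta$, and the claim follows from maximality.

There are at most $n/L$ centers. Counting the edges to $R_1$ now shows that the number of unused vertices of $W$ is at most $(4/\gamma)(M\gamma_3+K/L)n\le\gamma_2n/(2K)$. Hence at least $\gamma_2Dn/2$ monochromatic edges join leaves.

Contract the stars and delete everything else. Two stars with $r$ common colors are joined by at most $r$ monochromatic edges, of which at most $\binom r2$ are lost as parallel edges. The total loss is at most $(n/L)\binom L2\delta_1D\le\gamma_2Dn/4$. We obtain a $(2L+1)$-bounded minor with at most $n/L$ vertices and at least $\gamma_2Dn/4$ edges. For large $L$ this contradicts Lemma \ref{bounded}.
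\end{proof}

We use the regularity lemma for locally dense graphs \cite{HK} in the following form. \emph{For all $\Delta$ and $\rho>0$ there is $m_0$ such that the following holds. Let $F$ be a graph of maximum degree at most $\Delta$ whose nodes are disjoint subsets of $V(G)$ of the same, sufficiently large, size. Then we can choose at most $m_0$ disjoint clusters in each subset, all clusters having the same size, so that they cover all but a $\rho$-fraction of the union of the subsets, and all but a $\rho$-fraction of the pairs of clusters lying in $F$-adjacent subsets are $\rho$-regular.}

\begin{lem}\label{reduction}
Let $k\ge3$ and $\eps>0$. Let $d$ be sufficiently small in terms of $k,\eps$, and $\rho$ sufficiently small in terms of $k,\eps,d$. There is $m=m(k,\eps,d,\rho)$ such that $G$ has a subgraph $G'$ whose vertex set is partitioned into independent sets $V_i$ of a common size $s\in[D/m,D]$, with the following properties.
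\begin{enumerate}
\item Each pair $(V_i,V_j)$ has density $p_{ij}=0$ in $G'$, or is $\rho$-regular with density $p_{ij}\ge d$.
\item For each $i$, at most $m$ indices $j$ have $p_{ij}>0$.
\item The number of $k$-cliques in $G$ is at most
$\frac{s^k}{k!}\sum_{i_1,\dots,i_k}\prod_{a<b}p_{i_ai_b}+\eps D^{k-1}n$.
\end{enumerate}
\end{lem}
\begin{proof}
We make several deletions, each destroying at most $\eps D^{k-1}n/10$ cliques of order $k$.

First delete the set $H$ of Lemma \ref{hubs}. If a clique meets $H$, then its first vertex is in $H$ or is joined to $H$ by an edge of the clique. So the number of cliques lost is at most $|H|(80D)^{k-1}$ plus $(80D)^{k-2}$ for each edge meeting $H$. This is small enough for large $K$. From now on all degrees are at most $KD$, and each edge is in at most $(KD)^{k-2}$ cliques of order $k$.

Take a maximal family of edge-disjoint spots. The edges in no spot number fewer than $\gamma KD^2$ inside each neighborhood. As $k\ge3$, they lie in at most $\gamma K^{k-2}D^{k-1}n$ cliques of order $k$. Choose $\gamma$ small and delete these edges, together with the vertices in no spot. Then delete the exceptional vertices of Lemma \ref{spots}, applied with a sufficiently small value of $\eps$.

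Put two vertices in the same class if they lie in the same spots. With $M=K/\gamma$, there are at most $Mn/(\gamma D)$ spots, and each shares more than $\delta D$ vertices with at most $KM/\delta$ spots. So there are at most $2^{KM/\delta}Mn/(\gamma D)$ classes. For a small constant $\zeta$, cut each class into blocks of size $\zeta D$, and delete the leftover vertices and the edges inside blocks.

Join two blocks in $F$ if they lie in a common spot. Then $F$ has maximum degree at most $MK/\zeta$, and every remaining edge joins $F$-adjacent blocks. Apply the regularity lemma. Delete the uncovered vertices, and the edges in pairs that are irregular or have density less than $d$. This removes $O((d+\rho)MKDn)$ edges. Properties 1 and 2 now hold, and property 3 follows from the counting lemma.
\end{proof}

We call the graph of pairs $ij$ with $p_{ij}>0$ the \emph{reduced graph}.

\section{Counting $k$-cliques in graphs with no $K_t$-minor}\label{sec:minor}

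The next lemma is a weighted version of Thomason's argument with random branch sets \cite{Th2}. Let $G$ have no $K_t$-minor, let $\eps<1/40$, and apply Lemma \ref{reduction}. Put
\[ \lambda_{ij}=\ln\frac1{1-(1-\eps)p_{ij}},\qquad \lambda_i=\sum_j\lambda_{ij}. \]

\begin{lem}\label{minorlem}
Each component $\Gamma$ of the reduced graph satisfies $(s/D)^2\sum_{i\in\Gamma}\lambda_i<1+10\eps$.
\end{lem}
\begin{proof}
Suppose not. Each edge contributes at least $d/m^2$ to the left side. So we may replace the reduced graph by a connected induced subgraph $\Gamma$ that still violates the inequality and has a bounded number $h$ of clusters. Split each $V_i$ into a reserve $R_i$ of size $\eps s$ and a remainder $U_i$. Fix a neighbor $i^+$ of each $i$.

For $v\in U_i$, call $j$ \emph{fine} if $v$ has at least $(p_{ij}-\rho)|U_j|$ neighbors in $U_j$. Let $U_i'$ consist of those $v\in U_i$ that satisfy $\sum_{j\text{ fine}}\lambda_{ij}\ge(1-\eps)\lambda_i$ and have at least $d\eps s/2$ neighbors in $R_{i^+}$. By regularity and Markov's inequality, $|U_i\setminus U_i'|=O(\rho s/\eps)$. So if $j$ is fine for $v$, then $v$ has at least $(1-\eps)p_{ij}|U_j'|$ neighbors in $U_j'$.

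Let $l=\lfloor(1-3\eps)s/t\rfloor$, which is of order $\sqrt{\ln t}$. Choose $(1+\eps)t$ disjoint sets at random, each with $l$ vertices in every $U_i'$. For one such set $A$, the fraction of $U_i'$ with no neighbor in $A$ has expectation at most $e^{-(1-\eps)l\lambda_i}$. Call $A$ good if this fraction is at most $le^{-(1-\eps)l\lambda_i}$ for every $i$. Then $A$ is good with probability at least $1-h/l$. Given a good $A$, another of the sets has no edge to $A$ with probability at most
\[ \prod_i\big(2le^{-(1-\eps)l\lambda_i}\big)^l=t^{o(1)}\exp\Big(-(1-\eps)l^2\sum_i\lambda_i\Big)\le t^{-1-\eps}. \]
Deleting $o(t)$ sets, we can therefore find $t$ disjoint sets with an edge between any two.

We make these sets connected one at a time, using $O(\log l)$ reserve vertices for each. The total is $O(t\log l)=o(s)$. Call a vertex of $R_{i^+}$ \emph{useful} if it has at least $d\eps s/2$ neighbors in $R_i$. All but $\rho s$ are useful, so each vertex of $A\cap U_i'$ has at least $d\eps s/4$ unused useful neighbors. Greedily, $O(\log l)$ of them dominate $A\cap U_i'$.

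Finally, any two useful vertices are joined by a path of bounded length in the unused reserve. Indeed, any $\rho s$ vertices of a cluster have neighbors covering all but $\rho s$ vertices of each adjacent cluster, and we can repeat this along a walk in $\Gamma$. We obtain a $K_t$-minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minor}]
Let $\mu=\max_pp^k/\ln\frac1{1-p}$, so that $((1-\eps)p_{ij})^k\le\mu\lambda_{ij}$. Consider a component with $h$ clusters. By Finner's generalization of H\"older's inequality \cite{Fi}, the density of $K_k$ in a weighted graph is at most $\|p\|_{k-1}^{\binom k2}\le\|p\|_k^{\binom k2}$, where the norms are taken with respect to the uniform probability measure. With Lemma \ref{minorlem}, this gives
\[ s^k\sum_{i_1,\dots,i_k}\prod_{a<b}p_{i_ai_b}\le hs\Big(s^2\sum_{i,j}p_{ij}^k\Big)^{(k-1)/2}\le hs\left(\frac{(1+10\eps)\mu D^2}{(1-\eps)^k}\right)^{(k-1)/2}. \]
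Sum over the components, use property 3 of Lemma \ref{reduction}, and let $\eps\to0$.
\end{proof}

\section{Counting $k$-cliques in graphs with no $K_t$-subdivision}\label{sec:sub}

Subsection \ref{ss:route} turns the absence of a subdivision into a property of the weighted graph. Subsection \ref{ss:miss} shows that a very dense set must then miss many edges, and more of them if its vertices have neighbors outside it. Subsection \ref{ss:count} converts this into a bound on cliques. Subsection \ref{ss:fin} finds such a set by peeling and completes the proof.

\subsection{Routing in weighted graphs}\label{ss:route}

A \emph{weighted graph} is a finite set $V$ with weights $w_v>0$ and symmetric densities $p_{uv}\in[0,1]$, where $p_{vv}=0$. Put $q_{uv}=1-p_{uv}$ and $N(v)=\{u:p_{uv}>0\}$. All vectors on $V$ are nonnegative. We write $|y|$ for the sum of the entries of $y$, $y(S)$ for the sum over $S$, and $y_S$ for the restriction to $S$. The vector $yp_v$ has entries $y_up_{uv}$. Let
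\[ p(y)=\sum_{u,v}y_uy_vp_{uv},\qquad q(y)=\sum_{u,v}y_uy_vq_{uv},\qquad \kappa_j(y)=\sum_{v_1,\dots,v_j}\prod_ay_{v_a}\prod_{a<b}p_{v_av_b}. \]
Note that $\partial\kappa_j/\partial y_v=j\kappa_{j-1}(yp_v)$.

The \emph{demand} of $y$ at the ordered pair $(u,v)$ is $y_uy_vq_{uv}$; the case $u=v$ is included. To \emph{route} demand is to distribute it among common neighbors of the pair, so that each vertex $z$ receives at most $w_z$ in total. We call $y$ \emph{routable} if all its demand can be routed. By Hall's theorem, a demand can be routed exactly when, for each set of pairs, its demand is at most the weight of the union of their common neighborhoods.

\begin{dfn}
A probability vector $x$ is \emph{anchored} if some $y\le w$ with $|y|\ge1/(2k)$ satisfies $|yp_v|\ge\frac23|y|$ for all $v$ in the support of $x$. A weighted graph is \emph{admissible} if $p(y)\le80|y|$ for all $y\le w$ and no anchored probability vector is routable.
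\end{dfn}

Admissibility is preserved when we decrease weights, or split a vertex into two nonadjacent twins that share its weight. Splitting does not change $\kappa_j(w)$.

\begin{lem}\label{embed}
Let $G$ have no $K_t$-subdivision. Apply Lemma \ref{reduction} with $\eps$ small and $d\le\eps/(1000k)$, and give each cluster weight $(1-\eps)s/D$. The resulting weighted graph is admissible.
\end{lem}
\begin{proof}
Given $y\le w$, keep each vertex of $V_i$ with probability $y_iD/s$. In expectation we keep $|y|D$ vertices and $p(y)D^2/2$ edges, so $p(y)\le80|y|$ by Lemma \ref{bounded}.

Suppose $x$ is anchored by $y$ and routable, with an amount $r_{ijl}=r_{jil}$ of the demand at $(i,j)$ sent to $l$. Any two clusters in the support of $x$ have a common neighbor. So the support and its neighbors form a bounded number of clusters, and we work only with these. In this proof, $o(1)$ is a quantity that is arbitrarily small if $\rho$ is small and $t$ is large.

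Put each vertex of $V_l$ into a reserve $R$ independently with probability $\pi_l=\eps y_l/(4w_l)$. Call a vertex $u$ \emph{typical} if $\sum_ly_l|N_{G'}(u)\cap V_l|/s\ge0.6|y|$. In each cluster in the support of $x$, all but an $o(1)$-fraction of the vertices are typical. Two typical vertices have at least $\eps D/(40k)$ common neighbors in $R$ in expectation. So with high probability any two have at least $\eps D/(50k)$.

Sample $(1+\eps/8)t$ vertices independently, each by choosing a cluster according to $x$ and then a uniform vertex in it. Let $u\in V_i$ and $v\in V_j$ be nonadjacent in $G'$, with $q_{ij}\ge d$. For each common neighbor $c\in V_l\setminus R$ put
\[ f(u,v,c)=\frac{r_{ijl}}{x_ix_jq_{ij}}\cdot\frac1{(1-\pi_l)\,p_{il}\,p_{jl}\,s}, \]
and put $f=0$ otherwise. We show that $f$ is almost a fractional matching from the nonadjacent sampled pairs to the vertices.

Consider two sampled vertices $u,v$. By regularity, $\sum_cf(u,v,c)$ differs from the indicator that $u,v$ are nonadjacent by at most $d+o(1)$ in expectation. By the counting lemma, the expectation of $f(u,v,c)$ for $c\in V_l\setminus R$ is at most $w_l/((1-\pi_l)s)$, up to errors whose sum over $c$ is $o(1)$. So the expected load of $c$ from all sampled pairs is at most
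\[ \frac{(1+\eps/8)^2(1-\eps)}{1-\eps/4}<1, \]
up to errors whose sum over $c$ is $o(D)$. Since $f=O(t^{-2})$, each load has variance $O(1/t)$, and so the expected total load in excess of $1$ is $o(D)$.

Scale down $f$ at the pairs and vertices where its sum exceeds $1$. With probability at least $4/5$, this leaves a fractional matching that covers all but $10dD$ of the nonadjacent pairs. Since the incidence graph is bipartite, an integral matching does as well.

With high probability the sample contains a set $T$ of $t$ distinct typical vertices. At most $10dD+t$ nonadjacent pairs of $T$ are unmatched or matched into $T$. As $\eps D/(50k)>10dD+2t$, we can give these pairs distinct common neighbors in $R\setminus T$. This is a $K_t$-subdivision, a contradiction.
\end{proof}

Define
\[ \Lambda=\max_{0\le a\le1}a^{k-1}(1-a)^{\binom k2}=\Big(\frac2{k+2}\Big)^{k-1}\Big(\frac k{k+2}\Big)^{\binom k2}. \]
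It remains to prove the following theorem, in which $t$ no longer appears.

\begin{thm}\label{weighted}
If $k$ is sufficiently large, then every admissible weighted graph satisfies $\kappa_k(w)\le\Lambda|w|$.
\end{thm}

For the rest of the section the weighted graph is admissible, $k$ is large, and asymptotic notation refers to $k\to\infty$. We fix $\eta=10^{-6}$ and $\sigma_0=10^{-9}/k$.

\subsection{Missing edges in very dense sets}\label{ss:miss}

The \emph{missing degree} of $v$ in a set $Z$ is $\sum_{u\in Z}w_uq_{uv}$. We call $Z$ \emph{very dense} if its weight $a=w(Z)$ is at least $1/(2k)$ and each of its vertices has missing degree at most $2\eta a$ in $Z$. Fix such a set. Every probability vector $x$ on $Z$ is anchored, and any two vertices of $Z$ have common neighbors of weight at least $(1-4\eta)a$ in $Z$. Hence
\begin{equation}\label{crude}
q(x)>(1-4\eta)a .
\end{equation}

We need to remove the factor $1-4\eta$, and this requires $x$ to be able to use all of $Z$. Call a probability vector $x$ on $Z$ \emph{spread} if $x\ge y/(20|y|)$ for some $y\le w_Z$ with $|y|\ge10^{-4}a$.

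\begin{lem}\label{hall}
Let $x$ be spread and let $x'\ge x/4$ be a probability vector on $Z$. Route part of the demand of $x'$ through $V\setminus Z$. Suppose that what remains includes all but at most $10^{-5}a$ of the demand of $x/4$. Then the remaining demand exceeds $a$.
\end{lem}
\begin{proof}
Let $z\in Z$, and let $y$ be as in the definition. Then $y(N(z))\ge|y|-2\eta a\ge|y|/2$, so $x/4$ has mass at least $1/160$ on $N(z)$. By \eqref{crude}, the remaining demand on pairs inside $N(z)$ is at least $(1-4\eta)a/160^2-10^{-5}a\ge4\eta a$.

Suppose the remaining demand is at most $a$. Take a nonempty set of pairs in $Z$, and let $Y$ be the union of their common neighborhoods in $Z$. If $Y=Z$, then Hall's condition holds for this set. If $z\in Z\setminus Y$, then none of the pairs lies inside $N(z)$, so their demand is at most $a-4\eta a\le w(Y)$. Thus $x'$ is routable, a contradiction.
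\end{proof}

In particular $q(x)>a$ for spread $x$. The next lemma, which is the key step, improves this when $Z$ has neighbors outside. For $v\in Z$ let $\sigma_v=w(N(v)\setminus Z)$. Put $X=\{v\in Z:\sigma_v\ge\sigma_0\}$ and
\[ g_v=\tfrac1{64}\min(\sigma_v,\sigma_0)+\tfrac12k^{-0.9}\,\mathbf 1_X(v). \]

\begin{lem}\label{gain}
If $a\le4/k$ and $x$ is spread, then $q(x)\ge a\big(1+\sum_vx_vg_v\big)$.
\end{lem}
\begin{proof}
Write $q(x)=a(1+\tau)$, so that $\tau>0$. It suffices to prove that
\begin{equation}\label{two}
\sum_vx_v\min(\sigma_v,\sigma_0)\le32\tau\qquad\text{and}\qquad\tau\ge k^{-0.9}x(X).
\end{equation}
The idea is to concentrate some of the mass of $x$ on single vertices, and to route the demand at those vertices outside $Z$.

Fix $f>0$. A \emph{state} is a vector $y=y_0+f\sum_{i=1}^re_{v_i}$, where $e_v$ is a unit vector, $x/2\le y_0\le x$ and $|y|\le2$. For each \emph{atom} $fe_{v_i}$ we require that its own capacity $4f^2$ has been reserved in $N(v_i)\setminus Z$. Put
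\[ \Phi(y)=q(y)-rf^2-a|y|^2. \]
In $y/|y|$, the demand of each atom with itself is at most $4f^2$, and we route it through the reserved capacity. Lemma \ref{hall} gives $\Phi(y)>0$. The initial state $x$ has $\Phi(x)=a\tau$.

Let $b\le y_0-x/2$ be a vector of mass $\mu\le f/2$, supported on vertices with at least $4f^2$ unreserved capacity among their neighbors outside $Z$. Remove $b$ from $y_0$. Then add one atom, placed at $v$ with probability $b_v/f$, or no atom with the remaining probability. The mean of $y$ is unchanged, so the terms of $\Phi$ linear in $b$ cancel. As $q_{vv}=1$, the expected decrease of $\Phi$ is
\[ q(b)-a\mu^2+af\mu\ge af\mu/2. \]
Choose an outcome with at least this decrease. Since $\Phi$ stays positive, any sequence of such steps satisfies $\tau\ge\sum f\mu/2$.

For $0<\sigma\le\sigma_0$, let $\xi_\sigma=x(\{v:\sigma_v\ge\sigma\})$. One step with $f=\sqrt\sigma/2$ and $\mu=\min(\xi_\sigma,f)/2$ gives
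\begin{equation}\label{step}
\tau\ge\min\big(\sqrt\sigma\,\xi_\sigma/8,\ \sigma/16\big).
\end{equation}
So $\xi_\sigma\le8\tau/\sqrt\sigma$ whenever $\sigma>16\tau$. Hence $\int_0^{\sigma_0}\xi_\sigma\,d\sigma\le16\tau+16\tau\sqrt{\sigma_0}$, which proves the first part of \eqref{two}.

If $x(X)\le k^{-0.2}$, the second part is \eqref{step} with $\sigma=\sigma_0$. So assume $x(X)>k^{-0.2}$, and let $U=\{z\notin Z:x(N(z))\ge k^{-0.4}\}$.

Suppose first that $w(U)\ge\sigma_0/2$. By \eqref{crude}, for each $z\in U$ the demand of $x$ inside $N(z)$ is at least $k^{-0.8}a/2$. This amount is less than $w(U)$, so we can greedily route that much demand through $U$. Lemma \ref{hall} gives $\tau\ge k^{-0.8}/2$.

Suppose now that $w(U)<\sigma_0/2$. We take $r=\lceil k^{0.11}\rceil$ steps with $f=\sqrt{\sigma_0}/4$ and $\mu=f/2$, reserving capacity only outside $Z\cup U$. At most $r\sigma_0/4$ capacity is ever reserved. So the vertices with more than $\sigma_0/4$ reserved capacity in their neighborhood have $x$-mass at most $rk^{-0.4}=o(k^{-0.2})$. Every other vertex of $X$ still has capacity $\sigma_0/4=4f^2$ available. As $rf=o(k^{-0.2})$, all the steps can be made. Thus $\tau\ge rf^2/4=r\sigma_0/64\ge k^{-0.9}$.
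\end{proof}

\subsection{On the number of cliques in very dense sets}\label{ss:count}

If every probability vector has density at most $L$, then removing vertices of minimum degree one at a time shows that the density of $K_j$ is at most $L^{\binom j2}$. We have the exact density bound only for spread vectors, so we need a more careful version. The next lemma holds for arbitrary densities on a set $Z$ of weight $a$, and does not use admissibility.

\begin{lem}\label{peel}
Let $y\le w_Z$ and $j\le k$. We have $\kappa_j(y)\le|y|^jL^{\binom j2}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $p(x)\le L$ for every probability vector $x$ on $Z$.
\item[(b)] $1-5/k\le L\le1$ and $|y|\ge a/2$; moreover $p(x)\le L$ for every spread $x$, and $p(x)\le L+1/(10k)$ for every probability vector $x$ on $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (b). For $A\subseteq Z$, let $e(A)\in[0,1/(10k)]$ be the least $e\ge0$ such that $p(x)\le L+e$ for all probability vectors on $A$. Put $\mu_j=L^{k-j}a/2$, so that $a/400\le\mu_j\le a/2$, and let
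\[ M_j(m,e)=m+(j-1)e\max(\mu_j-m,0). \]
This is nondecreasing in $e$. Its slope in $m$ lies between $1-(j-1)e\ge0.9$ and $1$. We show that every $y\le w_A$ satisfies
\begin{equation}\label{ind}
\kappa_j(y)\le L^{\binom j2}M_j(|y|,e(A))^j,
\end{equation}
which implies (b). We use induction on $j$ and then on $|A|$; the case $j\le1$ is trivial.

Suppose \eqref{ind} fails, and let $e=e(A)$. For some $R>1$, the function $\kappa_j(y)-RL^{\binom j2}M_j(|y|,e)^j$ has a positive maximum over $y\le w_A$. By induction on $|A|$, a maximizer $y$ has support exactly $A$. Put $m=|y|$ and $M=M_j(m,e)$, and let $v\in A$ minimize $\delta=|yp_v|/m$. Decreasing $y_v$ cannot increase the function, so
\[ \kappa_{j-1}(yp_v)>L^{\binom j2}M^{j-1}(1-(j-1)e)\ge L^{\binom j2}\big((1-2e)M\big)^{j-1}. \]
By induction on $j$, it follows that
\begin{equation}\label{contra}
M_{j-1}(\delta m,e)>L(1-2e)M.
\end{equation}
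On the other hand, $M_{j-1}(Lm,e)=LM-Le\max(\mu_j-m,0)$.

If $m\le\mu_j/10$, then $M\le\mu_j/5$. Since $\delta\le p(y/m)\le L+e$, we get
\[ M_{j-1}(\delta m,e)\le LM-0.9Le\mu_j+0.1e\mu_j\le L(1-2e)M. \]
If $m>\mu_j/10$, then $M\le2m$. For every probability vector $x$ on $A$, the vector $0.95x+0.05y/m$ is spread, and hence $0.95^2p(x)+(1-0.95^2)\delta\le L$. Taking $x$ with $p(x)=L+e$ if $e>0$, and $x=y/m$ if $e=0$, gives $\delta\le L-9e$. Therefore
\[ M_{j-1}(\delta m,e)\le LM-8em\le L(1-2e)M. \]
Both cases contradict \eqref{contra}.

For (a), run the same induction with $e=0$ throughout. Then \eqref{contra} says $\delta>L$, whereas $\delta\le p(y/m)\le L$.
\end{proof}

\begin{cor}\label{count}
Let $Z$ be very dense with $a\le4/k$. If $y\le w_Z$, $|y|\ge0.6a$ and $j\le k$, then
\[ \kappa_j(y)\le\Big(\sum_vy_ve^{-(j-1)ag_v/4}\Big)^j(1-a)^{\binom j2}. \]
In particular, $\kappa_j(y)\le|y|^j(1-a)^{\binom j2}$.
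\end{cor}
\begin{proof}
Let $h_v=ag_v/4$ and $h=\max_vh_v\le k^{-1.9}$. Define new densities $\tilde p_{uv}=p_{uv}e^{h_u+h_v-2h}$, and let $L=(1-a)e^{-2h}$. For every probability vector $x$ on $Z$,
\[ e^{2h}\tilde p(x)\le p(x)+4\sum_vx_vh_v. \]
The right side is at most $1-a$ for spread $x$, by Lemma \ref{gain}. It is always at most $1-a+1/(10k)$, by \eqref{crude}. Now apply Lemma \ref{peel}(b) to $\tilde p$ and the vector with entries $y_ve^{-(j-1)h_v}$. The value of $\kappa_j$ for this pair is $e^{-2h\binom j2}\kappa_j(y)$.
\end{proof}

We will compare these bounds with $\Lambda$ as follows. If $0<a\le4/k$, then $(1-a)^{-k}\le60$, and so
\begin{equation}\label{compare}
a^i(1-a)^{\binom i2}\le\Lambda\,a^{i+1-k}\,60^{k-i}\qquad(0\le i\le k).
\end{equation}

\subsection{Proof of Theorem \ref{subdiv}}\label{ss:fin}

\begin{proof}[Proof of Theorem \ref{weighted}]
Suppose $\kappa_k(w)>\Lambda'|w|$ for some $\Lambda'>\Lambda$. Replace $w$ by a maximizer of $\kappa_k(y)-\Lambda'|y|$ over $y\le w$, and delete the vertices of weight zero. Then $k\kappa_{k-1}(wp_v)\ge\Lambda$ for every $v$. Also, even after splitting vertices, every nonempty set $S$ satisfies
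\begin{equation}\label{minimal}
\kappa_k(w)-\kappa_k(w_{V\setminus S})>\Lambda w(S).
\end{equation}
We will find a set that violates \eqref{minimal}. Note that $\Lambda^{1/k}=(2/e+o(1))/k$.

\medskip
\noindent\emph{Peeling down to a very dense set.}
By admissibility, some $v$ has $|wp_v|\le80$. Start with $y=wp_v$ and $j=k-1$. Given $y$ and $j$, let $y'\le y$ maximize $\kappa_j(y')-|y'|\kappa_j(y)/(2|y|)$. Then $\kappa_j(y')\ge\kappa_j(y)/2$, and each $u$ in the support of $y'$ has $\kappa_{j-1}(y'p_u)\ge\kappa_j(y)/(160k)$. If some such $u$ has $|y'p_u|<(1-\eta)|y'|$, continue with $y'p_u$ and $j-1$. Otherwise stop.

After $r$ rounds,
\[ \Lambda(160k)^{-r-1}\le\kappa_j(y)\le\big(80(1-\eta)^r\big)^j. \]
This is false for $r=\lceil2\eta^{-1}\ln k\rceil$, so the process stops earlier. Split vertices so that the final $y'$ equals $w_A$ for a set $A$, and let $m=w(A)$. Each vertex of $A$ has missing degree at most $\eta m$ in $A$, and
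\begin{equation}\label{many}
\kappa_j(w_A)\ge\Lambda e^{-O(\log^2k)}\qquad\text{with } k-j=O(\log k).
\end{equation}
As $\kappa_j(w_A)\le m^j$, we have $km\ge2/e-o(1)$, so $A$ is very dense. By \eqref{crude} and Lemma \ref{peel}(a),
\[ km\,e^{-(1-4\eta)m(j-1)/2}\ge2/e-o(1). \]
This forces $km\le3$.

Let $Z\supseteq A$ be the set of all vertices with missing degree at most $\eta m$ in $A$. We claim that $w(Z\setminus A)<\eta m$. Otherwise, after splitting a vertex, there is a set $Z'$ with $A\subseteq Z'\subseteq Z$ and weight $a'=(1+\eta)m$. It is very dense, so Corollary \ref{count} and \eqref{compare} give
\[ \kappa_j(w_A)\le m^j(1-a')^{\binom j2}\le(1+\eta)^{-j}\Lambda e^{O(\log^2k)}, \]
contrary to \eqref{many}. Thus $Z$ is very dense, its weight $a$ is at most $4/k$, and
\begin{equation}\label{outside}
|w_Zp_z|\le(1-\eta/2)a\qquad\text{for all } z\notin Z.
\end{equation}

\medskip
\noindent\emph{Cliques inside $Z$.}
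With $X$ and $\sigma_v$ as in Subsection \ref{ss:miss}, put
\[ S=Z\setminus X,\qquad\xi=w(X)/a,\qquad\bar\sigma=\frac1a\sum_{v\in S}w_v\sigma_v. \]
For $i\in\{j,k\}$ we have $1/10\le(i-1)a/4\le1$, so $e^{-(i-1)ag_v/4}\le1-g_v/20$. Corollary \ref{count} gives
\begin{equation}\label{inside}
\kappa_i(w_Z)\le a^i(1-a)^{\binom i2}\exp\Big(-\frac i{20}\Big(\frac{\xi k^{-0.9}}2+\frac{\bar\sigma}{64}\Big)\Big).
\end{equation}
Take $i=j$ and compare with \eqref{many}, using \eqref{compare}. We get $\xi k^{0.1}=O(\log^2k)$. So $\xi+\bar\sigma\le1/2$, and $S$ is nonempty. Taking $i=k$ now gives
\begin{equation}\label{in}
\kappa_k(w_Z)\le\Lambda a\,e^{-2(\xi+\bar\sigma)}\le\Lambda a(1-\xi-\bar\sigma)=\Lambda w(S)-\Lambda\sum_{v\in S}w_v\sigma_v.
\end{equation}

\medskip
\noindent\emph{Cliques that meet $S$ and leave $Z$.}
Put $\beta=1-\eta/2$, and let $z\notin Z$. By \eqref{outside}, we can enlarge $w_Zp_z$ to a vector of mass $\beta a$ that is at most $w_Z$. So Corollary \ref{count} and \eqref{compare} give
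\[ \kappa_{k-1-r}(w_Zp_z)\le60\Lambda(60/a)^r\beta^{k-1-r}\qquad(1\le r\le k-1). \]
Let $v\in S$, and put $u=60\sigma_v/a\le120k\sigma_0\le\eta/4$. Consider the terms of $\kappa_{k-1}(wp_v)$ with exactly $r\ge1$ vertices outside $Z$, and apply the last bound with $z$ equal to one of those vertices. Summed over $r$, these terms contribute at most
\[ 60\Lambda\sum_{r\ge1}\binom{k-1}ru^r\beta^{k-1-r}\le60\Lambda ku\,(1-\eta/4)^{k-2}\le\Lambda\sigma_v/k. \]
Hence the terms of $\kappa_k(w)$ that meet both $S$ and $V\setminus Z$ have total at most $\Lambda\sum_{v\in S}w_v\sigma_v$. Adding \eqref{in}, all the terms that meet $S$ have total at most $\Lambda w(S)$. This contradicts \eqref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subdiv}]
The weighted graph of Lemma \ref{embed} has $|w|\le(1-\eps)n/D$. By Lemma \ref{reduction} and Theorem \ref{weighted}, the number of $k$-cliques in $G$ is at most
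\[ \frac1{k!}\Big(\frac D{1-\eps}\Big)^k\kappa_k(w)+\eps D^{k-1}n\le\Big(\frac{\Lambda}{k!\,(1-\eps)^{k-1}}+\eps\Big)D^{k-1}n. \]
Since $\Lambda D^{k-1}/k!=c_kt^{2k-2}$ and $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Concluding remarks}

Together with Thomason's theorem, Theorem \ref{minor} settles the problem for minors asymptotically for every fixed $k$. Theorem \ref{subdiv} leaves open the range $2\le k<k_0$. We did not try to keep $k_0$ small, and the value given by the proof is enormous.

Some restriction on $k$ is necessary. At $k=2$ the formula would give average degree $t^2/8$, while \L uczak's random bipartite graphs have average degree $(9/64-o(1))t^2$. In those graphs, nonadjacent branch vertices on opposite sides have no common neighbor, so each such pair needs two vertices. This advantage depends on the absence of triangles, which suggests that edges are the only exception.

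\begin{conj}
Theorem \ref{subdiv} holds with $k_0=3$. In particular, a graph on $n$ vertices with no $K_t$-subdivision has at most $(9/6250+o(1))t^4n$ triangles.
\end{conj}

Lemmas \ref{reduction} and \ref{embed} hold for all $k\ge3$. Large $k$ is needed only in Theorem \ref{weighted}, where it lets us pass to a very dense set and makes the loss from shared vertices outweigh the gain. For small $k$, dense parts with substantial overlaps would have to be handled directly.

\end{document}
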